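# Scalar conservation laws on the line with arbitrary measure data and arbitrary continuous flux

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bertsch, Smarrazzo, Terracina and Tesei proved that $u_t+\varphi(u)_x=0$, with bounded flux, has a unique measure-valued entropy solution satisfying a compatibility condition, provided the singular part of the initial measure is a finite sum of Dirac masses. They left general singular parts open. We prove existence and uniqueness for every finite signed measure and every continuous flux, and for every signed Radon measure when the flux is Lipschitz. The selection criterion is their condition, imposed almost everywhere with respect to the singular part.

## 1. Introduction

We study
$$u_t+\varphi(u)_x=0\quad\text{in }\mathbb R\times(0,T),\qquad u(0)=u_0,$$
where $u_0$ is a measure with singular part $u_{0s}$, and $T<\infty$ is arbitrary.

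### Known results

Liu and Pierre [8] treated measure data for regularising fluxes such as $u^p$, $p>1$. Demengel and Serre [7] studied solutions whose singular part persists, and observed that the entropy inequalities do not give uniqueness. Bertsch, Smarrazzo, Terracina and Tesei then proved the following.

- Solutions exist for finite $u_0\ge0$ and Lipschitz $\varphi$ with an asymptotic slope. Without a nondegeneracy assumption on $\varphi$, the entropy inequalities are obtained in the sense of Young measures [2].
- If $u_0\ge0$, $\varphi\in C^2\cap W^{1,\infty}$, and $u_{0s}$ is a locally finite sum of Dirac masses, there is a unique strongly continuous entropy solution satisfying a compatibility condition [1]. That paper states: "The case of more general $u_{0s}$ is open."
- The same holds for signed data and $\varphi\in W^{1,\infty}$ [3]. These solutions are derivatives of discontinuous viscosity solutions [4, 5].

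The later papers [6] allow fluxes of linear growth. I have not had access to their full text. To my knowledge, their uniqueness theorem also assumes finitely many Dirac masses.

### Definitions

Let $\varphi\in C(\mathbb R)$ with $\varphi(0)=0$. We assume one of the following.

- **(Fin)** $u_0$ is a finite signed measure.
- **(Lip)** $\varphi$ is globally Lipschitz and $u_0$ is any signed Radon measure.

We write $\rightharpoonup$ for convergence against $C_c$, and $\|\cdot\|$ for total variation.

The end $\pm\infty$ is *saturated* if $\varphi(\xi)-c_\pm\xi$ is bounded on $\{\pm\xi\ge0\}$ for some constant $c_\pm$. At an unsaturated end, $c_\pm$ is an arbitrary number whose value plays no role. A bounded flux is saturated at both ends, with $c_\pm=0$.

Decompose $u(t)=u_r\,dx+u_s^+-u_s^-$. For $k\in\mathbb R$ put
$$\rho_k^\pm=(u_r-k)^\pm+u_s^\pm,\qquad j_k^\pm=\pm\mathbf 1_{\{\pm(u_r-k)>0\}}\big(\varphi(u_r)-\varphi(k)\big)+c_\pm u_s^\pm,$$
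$$A_k^\pm=(\rho_k^\pm,j_k^\pm),\qquad F=\varphi(u_r)+c_+u_s^+-c_-u_s^-.$$
We use $\nabla=(\partial_t,\partial_x)$ and $\operatorname{div}(\rho,j)=\rho_t+j_x$. Note that $A_k^+-A_k^-=(u-k,F-\varphi(k))$.

**Definition.** An *entropy solution* is a weakly* continuous curve $u(t)$, $0\le t<T$, with $u(0)=u_0$, such that:

- **(E1)** $u_s^\pm(t)=0$ for a.e. $t$ if $\pm\infty$ is unsaturated;
- **(E2)** $u_t+F_x=0$ and $\operatorname{div}A_k^\pm\le0$ in $\mathbb R\times(0,T)$ for all $k$;
- **(E3)** $|u(t)|\rightharpoonup|u_0|$ as $t\downarrow0$.

Under (Fin) we also require that $\|u(t)\|$ is bounded and tends to $\|u_0\|$ as $t\downarrow 0$, and that $\varphi(u_r)\mathbf 1_{\{|u_r|>1\}}\in L^1(\mathbb R\times(s,t))$ for $0<s<t<T$.

By Lemma 2 below, for a.e. $t$ the measure $u_s^\pm(t)$ is the translate by $c_\pm t$ of $a^\pm(\cdot,t)u_{0s}^\pm$, where $0\le a^\pm\le1$ is nonincreasing in $t$. Define the *lifetime*
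$$\tau^\pm(y)=\sup\{t:a^\pm(y,t)>0\},\qquad \sup\emptyset=0.$$

Let $Y=(\rho,j)$ be a field of measures whose divergence is a measure, and let $\beta\in C_c^1(0,T)$. Define a distribution in $x$ by
$$g_c[Y,\beta](x)=\int(j-c\rho)(x+ct,t)\,\beta(t)\,dt.$$
Its derivative is the measure
$$g_c[Y,\beta]'=\int(\beta'\rho+\beta\operatorname{div}Y)(x+ct,t)\,dt.\tag{1}$$
So $g_c[Y,\beta]$ is a $BV_{loc}$ function and has one-sided limits.

**Definition.** An entropy solution is *admissible* if, for each sign and for $u_{0s}^\pm$-a.e. $y$,
$$g_{c_\pm}[A_k^\mp,\beta](y+)\le0\le g_{c_\pm}[A_k^\mp,\beta](y-)\tag{C}$$
for all $k\in\mathbb R$ and all $0\le\beta\in C_c^1(0,\tau^\pm(y))$.

For a bounded flux and finitely many Dirac masses, (C) is exactly the compatibility condition of [1, 3].

Finally, finite measures $u_0^n$ converge *properly* to $u_0$ if they are bounded, $u_0^n\rightharpoonup u_0$, and, whenever $(u_0^n)^\pm\rightharpoonup\lambda^\pm$ along a subsequence, $\lambda^+$ and $\lambda^-$ have no common atom. Mollifications converge properly. So does every bounded weakly* convergent sequence of nonnegative measures.

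### The result

**Theorem.** *Assume (Fin) or (Lip).*

**(a)** *There is exactly one admissible solution. Ordered data give ordered solutions.*

**(b)** *An entropy solution is admissible if and only if its potential $U$, defined by $U_x=u$ and $U_t=-F$, is a possibly discontinuous viscosity solution of $U_t+\varphi(U_x)=0$.*

*Under (Fin), admissible solutions also satisfy the following.*

**(c)** $\|(u(t)-\tilde u(t))^+\|\le\|(u_0-\tilde u_0)^+\|$.

**(d)** *If $\varphi_n\to\varphi$ locally uniformly and $u_0^n\to u_0$ properly, then $u^n(t)\rightharpoonup u(t)$ for every $t$.*

**(e)** *For $K>0$ let $\Delta(K)=\max_{0\le l\le K}|\varphi(l)-\frac lK\varphi(K)|$. Then $u(t)\le K$ whenever $t\Delta(K)>\|u_0^+\|$. The function $\Delta$ is unbounded exactly when $+\infty$ is unsaturated.*

The main novelty is that (a) makes no assumption on $u_{0s}$. Cantor parts and dense sets of atoms of both signs are allowed, which answers the question in [1]. For finite data there is also no smoothness, convexity or growth assumption on $\varphi$. In particular, $c_+\ne c_-$ is allowed, so singular parts may collide. Section 7 shows that Cantor parts can persist, and that the strong time continuity required in [1] can fail.

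### Standard tools

**(T1) Viscosity solutions** [9, 10]. A locally bounded $U$ is a viscosity solution if its upper envelope $U^*$ is a subsolution and its lower envelope $U_*$ is a supersolution. For continuous $\varphi$, bounded Lipschitz data have a bounded Lipschitz solution. A bounded u.s.c. subsolution and a bounded l.s.c. supersolution that are ordered at $t=0$ remain ordered, provided one of them is Lipschitz. If $\varphi$ is $L$-Lipschitz, this comparison holds in each cone $|x|+Lt<R$. Half-relaxed limits of uniformly bounded solutions with fluxes $\varphi_n\to\varphi$ (locally uniformly) are sub- and supersolutions.

**(T2) Front tracking** [11, 12]. Let the flux be piecewise affine with locally finitely many breakpoints, and let the datum be a compactly supported step function. Then the Kruzhkov solution is piecewise constant, with finitely many straight fronts satisfying Oleinik's condition. We call it a *polygonal solution*. These solutions satisfy the maximum principle and (c).

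**(T3) Compensated compactness** [13]. If two sequences of planar fields are bounded in $L^\infty$ and their divergences are locally bounded as measures, then their determinant passes to the weak limit.

## 2. Properties of entropy solutions

The definitions are invariant under three changes:

- $x\mapsto x-ct$, with flux $\varphi(\xi)-c\xi$;
- $x\mapsto-x$, with flux $-\varphi$;
- $u\mapsto-u$, with flux $-\varphi(-\xi)$.

We therefore often treat only one sign. For $\psi\ge0$, the map $t\mapsto\int\psi\rho_k^\pm(t)$ is lower semicontinuous. Hence the entropy inequalities can be integrated from a.e. time $s$ to *every* later time $t$.

Under (Fin), for each $\omega>0$ we have
$$|\varphi(u_r)|\le\omega+C_\omega|u_r|+|\varphi(u_r)|\mathbf 1_{\{|u_r|>1\}}.$$
Thus $R^{-1}\int_s^t\int_{|x|<2R}|j_k^\pm|\to0$ as $R\to\infty$, for $\pm k\ge0$, and spatial cutoffs can be removed in (E2). It follows that $\|u(t)^\pm\|\le\|u_0^\pm\|$, that $|u(t)|$ is tight locally uniformly in $t$, and that $U(x,t)=u(t)((-\infty,x])$ is a bounded potential.

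Under (Lip), $|F|\le C|u|$, and there is a locally bounded potential. In both cases we take $U$ right-continuous in $x$, and $U\in C([0,T);L^1_{loc})$.

**Lemma 1.** *Under (Fin), an entropy solution with $u_s^+=0$ for a.e. $t$ satisfies the bound in (e). If $+\infty$ is unsaturated, then $\Delta$ is unbounded and, under (Fin) or (Lip), every entropy solution is locally bounded above for $t>0$.*

*Proof.* Let $M=\|u_0^+\|$, $0<l<K$, $\lambda=l/K$ and $d=\varphi(l)-\lambda\varphi(K)\neq 0$. By reflection, assume $d>0$. Set
$$G=\int_x^\infty\rho_l^++\int_{-\infty}^x\big((1-\lambda)\rho_0^++\lambda\rho_K^+\big),\qquad 0\le G\le M.$$
By (E2),
$$G_x=p:=-\rho_l^++(1-\lambda)\rho_0^++\lambda\rho_K^+,\qquad G_t\le q:=j_l^+-(1-\lambda)j_0^+-\lambda j_K^+.$$
The functions $p,q$ are bounded. On $\{u_r>K\}$ we have $p=0$ and $q=-d$.

Fix $M'>M$. Take a smooth nondecreasing $\theta$ that vanishes exactly on $(-\infty,M']$, and a nonincreasing $0\le\beta\in C_c^1([0,T))$. Let a superscript $\varepsilon$ denote space-time mollification. The function $\beta\,\theta(G^\varepsilon+td)$ vanishes for small $t$. Testing $\operatorname{div}A_K^+\le0$ with it gives
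$$-\iint\beta'\,\theta(G^\varepsilon+td)\rho_K^+\le\iint\beta\,\theta'(G^\varepsilon+td)\big[(q^\varepsilon+d)\rho_K^++p^\varepsilon j_K^+\big].$$
The right side tends to zero by dominated convergence. Hence $\rho_K^+(t)=0$ when $td>M'$, which proves the bound.

Suppose $\Delta\le D$. Then $|\varphi(l)/l-\varphi(K)/K|\le D/l$ for $l<K$. So $\varphi(K)/K$ has a limit $c$, and $|\varphi(l)-cl|\le D$. Thus $+\infty$ is saturated. The converse is clear.

Under (Lip), multiplying $A_k^+$ by a nonnegative, nonincreasing cutoff function of $|x|+Lt$ preserves $\operatorname{div}A_k^+\le0$. Use one such cutoff in the definition of $G$. Put a second one, supported where the first equals $1$, in the test function. The same proof gives a local bound, with $M$ a local mass. ∎

The monotonicity in the next lemma, and its proof, come from [2, 3].

**Lemma 2.** *The densities $a^\pm$ exist. Moreover, for $t_0>0$,*
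$$\lim_{r\downarrow0}\ \sup_{|t-t_0|\le r}u(t)^\pm([x_0-r,x_0+r])\le u_0^\pm(\{x_0-c_\pm t_0\}).\tag{2}$$
*At an unsaturated end the left side is zero.*

*Proof.* At an unsaturated end, take $a^\pm=0$ and use Lemma 1. Otherwise assume $c_+=0$. For $K>0$ we have $|j_K^+|\le C\mathbf 1_{\{u_r>K\}}\le Cu_r^+/K$. Hence, for $0\le\psi\in C_c^1(\mathbb R)$, a.e. $s$ and every $t>s$,
$$\int\psi\rho_K^+(t)\le\int\psi\rho_K^+(s)+C_\psi/K.\tag{3}$$
Letting $K\to\infty$ shows that $u_s^+$ is nonincreasing outside a null set of times.

Letting instead $s\to0$, and using $\rho_K^+\le u^+$ and (E3), gives
$$\int\psi\rho_K^+(t)\le\int\psi\,du_0^++C_\psi/K.$$
Thus $u_s^+(t)\le u_{0s}^+$. Radon–Nikodym derivatives at a countable dense set of times, extended monotonically, give $a^+$.

Finally, $u^+\le K+\rho_K^+$. So the left side of (2) is at most $\int\psi\,du_0^++C_\psi/K$ whenever $\psi=1$ near $x_0$. Let $K\to\infty$, then shrink the support of $\psi$. ∎

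For $P\in BV_{loc}(\mathbb R)$, let $P^*(x)$ and $P_*(x)$ be the larger and the smaller of $P(x\pm)$.

**Lemma 3.** *Suppose $P_n\to P$ in $L^1_{loc}$, the measures $P_n'$ are locally bounded, and the limits of $(P_n')^+$ and $(P_n')^-$ along any subsequence have no common atom. If $x_n\to x$, then*
$$\limsup P_n^*(x_n)\le P^*(x),\qquad\liminf (P_n)_*(x_n)\ge P_*(x).$$

*Proof.* Pass to a subsequence with $P_n\to P$ a.e. and $(P_n')^\pm\rightharpoonup\lambda^\pm$. For a.e. $z<x$,
$$\limsup P_n^*(x_n)\le P(z)+\lambda^+([z,x]).$$
Let $z\uparrow x$ and use $\lambda^+(\{x\})=(P(x+)-P(x-))^+$. The other bound is symmetric. ∎

By (E3) and Lemma 3, the potential of an entropy solution, with $P=U(0)$, satisfies
$$U^*(\cdot,0)\le P^*,\qquad U_*(\cdot,0)\ge P_*.\tag{4}$$

## 3. Compatibility implies the viscosity property

The central step is that (C) allows the entropy inequalities to be multiplied by functions of the potential. This is a weak form of the Sturm principle that the number of crossings of a level cannot increase.

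Fix $k$ and write $j_k^\pm=c_\pm\rho_k^\pm+b^\pm$. By saturation or by Lemma 1, $b^\pm$ are locally bounded functions in $\mathbb R\times(0,T)$.

**Proposition 4.** *Let $u$ be admissible and $W=U-kx+\varphi(k)t+\mathrm{const}$. Let $\Theta$ be smooth with $\theta=\Theta'\ge0$, and put*
$$Z=\Theta(W),\qquad\mathcal A^\pm=\big((Z_x)^\pm,\ c_\pm(Z_x)^\pm+\theta(W)b^\pm\big).$$
*Then $\mathcal A^+-\mathcal A^-=(Z_x,-Z_t)$ and $\operatorname{div}\mathcal A^\pm\le0$.*

*Proof.* The argument is local. Replacing $u$ by $u-k$ and $\varphi$ by $\varphi(k+\cdot)-\varphi(k)$, we may take $k=0$. Fix an open set $Q\Subset\mathbb R\times(0,T)$. Constants may depend on $Q$, $u$, $\varphi$ and $\Theta$.

A subscript $\varepsilon$ denotes convolution in $x$ with an even mollifier supported in $[-\varepsilon,\varepsilon]$. Then $W_\varepsilon$ is locally Lipschitz in $(x,t)$. Write $A^\pm=(\rho^\pm,j^\pm)$ for $A_0^\pm$, and let $m=-\operatorname{div}A^+=-\operatorname{div}A^-\ge0$.

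**Step 1: the divergence is a measure.** At each time, any weak* limits of $\theta(W_\varepsilon)\rho^\pm_\varepsilon$ lie locally between $0$ and $C\rho^\pm$, and their difference is $Z_x$. They are mutually singular, so they equal $(Z_x)^\pm$. Thus $\theta(W_\varepsilon)A^\pm_\varepsilon\rightharpoonup\mathcal A^\pm$. This proves the asserted identity, and we may set
$$\mathcal E=\operatorname{div}\mathcal A^+=\operatorname{div}\mathcal A^-.$$

The product rule gives
$$\operatorname{div}\big(\theta(W_\varepsilon)A^+_\varepsilon\big)=-\theta(W_\varepsilon)m_\varepsilon+\theta'(W_\varepsilon)I_\varepsilon,\tag{5}$$
where
$$I_\varepsilon=A^+_\varepsilon\cdot\nabla W_\varepsilon=(c_--c_+)\rho^+_\varepsilon\rho^-_\varepsilon+\rho^+_\varepsilon b^-_\varepsilon-\rho^-_\varepsilon b^+_\varepsilon.$$
Identity (5) also holds for $\theta(w)=w$, so $I_\varepsilon$ is bounded in distributions. Its last two terms are bounded in $L^1_{loc}$ and its first term has a fixed sign. Hence $I_\varepsilon$ is bounded in $L^1_{loc}$. By (5), $\mathcal E$ is a Radon measure.

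**Step 2: away from the atoms.** Let $J$ be the countable union of the lines $x=y+c_\pm t$, where $y$ is an atom of $u_0^\pm$ and $\pm\infty$ is saturated. Given $\delta>0$, choose a finite union $J_\delta$ of these lines such that the atoms generating the remaining lines that meet $\overline Q$ have total mass less than $\delta$. We claim that
$$\limsup_{\varepsilon\to0}\Big|\iint\zeta I_\varepsilon\Big|\le C\delta\|\zeta\|_\infty\qquad\text{for }\zeta\in C_c(Q\setminus J_\delta),\tag{6}$$
with $C$ independent of $\delta$ and $\zeta$.

By Step 1 it suffices to treat smooth $\zeta$. By (2) and compactness, there is $\varepsilon_0>0$ such that
$$|W_\varepsilon-W_{\varepsilon_0}|\le\delta\quad\text{on }\operatorname{supp}\zeta,\qquad\varepsilon\le\varepsilon_0.\tag{7}$$

*Decomposition.* Let $S^\pm=(1,c_\pm)u_s^\pm$. Extend $a^\pm$ by zero for $t\ge T$. Define $S_h^\pm$ by replacing $a^\pm(y,t)$ with a smooth average $a_h^\pm(y,t)$ of its values at times in $(t+h,t+2h)$. Then:

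- $a_h^\pm(y,t)=0$ for $t\ge\tau^\pm(y)-h$;
- $S_h^\pm\to S^\pm$ locally in total variation as $h\to0$;
- $\operatorname{div}S_h^\pm$ is locally bounded as a measure, uniformly in $h$, because $a_h^\pm$ is monotone in $t$.

For $K>0$ write
$$A^+=B_K+S_h^++R,\qquad B_K=A^+-A_K^+,\qquad R=A_K^+-S_h^+.$$
The field $B_K=(w,\varphi(w))$, with $w=\min(u_r^+,K)$, is bounded.

For $K\ge0$ we have locally $|j_K^+-c_+\rho_K^+|\le C\mathbf 1_{\{u_r>K\}}$. So the fields $A_K^+$ are locally bounded as measures, uniformly in $K$. The same holds for their divergences, which have a sign. Therefore $\operatorname{div}R$ is locally bounded uniformly in $K$ and $h$. Also $R\to0$ locally in total variation as $K\to\infty$ and $h\to0$.

*The remainder.* Integration by parts gives
$$\iint\zeta R_\varepsilon\cdot\nabla W_\varepsilon=\iint\zeta R_\varepsilon\cdot\nabla W_{\varepsilon_0}-\iint(W_\varepsilon-W_{\varepsilon_0})\big(R_\varepsilon\cdot\nabla\zeta+\zeta\operatorname{div}R_\varepsilon\big).$$
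By (7), its modulus is at most $C\delta\|\zeta\|_\infty+o(1)$ as $K\to\infty$ and $h\to0$, uniformly in $\varepsilon\le\varepsilon_0$.

*The main part.* Put $X\wedge Y=X_0Y_1-X_1Y_0$ and $[X,Y]=\iint\zeta\,X_\varepsilon\wedge Y_\varepsilon$. With $X_r=(u_r,\varphi(u_r))$ we have
$$(u,F)=X_r+S^+-S^-,\qquad B_K-(u,F)=A^--A_K^+.$$
By antisymmetry,
$$\begin{aligned}
\iint\zeta\,(B_K+S_h^+)_\varepsilon\cdot\nabla W_\varepsilon&=[(u,F),B_K+S_h^+]\\
&=[X_r,B_K]+[S^+-S_h^+-S^-+S_h^-,B_K]\\
&\quad+[S_h^+,A^-]-[S_h^-,A^+]+[S_h^-,A_K^+]-[S_h^+,A_K^+].
\end{aligned}\tag{8}$$

As $\varepsilon\to0$, the first of these six terms tends to
$$\iint_{\{u_r>K\}}\zeta\,\big(u_r\varphi(K)-K\varphi(u_r)\big).$$
This vanishes as $K\to\infty$. Indeed, the bracket is $O(u_r)$ if $+\infty$ is saturated, and otherwise $u_r$ is locally bounded above. The second term tends to zero as $h\to0$ for fixed $K$, uniformly in $\varepsilon$.

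For the last four terms, let $Y$ be $A^-$ or $A_K^+$ with $K\ge0$, and let $c\in\{c_+,c_-\}$. All time test functions below are supported in one fixed compact interval, and $y$ ranges over a fixed bounded interval. Write $\bar g$ for the mean of the one-sided limits of $g$. We need three facts.

(i) *$|g_c[Y,\beta]|\le C\|\beta\|_\infty$, uniformly in $Y$.* For fixed $\beta$, (1) bounds $g_c[Y,\beta]$ in $BV_{loc}$, uniformly in $Y$. Apply this to one $\beta_0\ge0$ that equals $1$ on the fixed interval. Since $j-c\rho$ is a measure of fixed sign plus a uniformly bounded function, $|g_c[Y,\beta]|\le\|\beta\|_\infty(|g_c[Y,\beta_0]|+C)$.

(ii) *Outside a countable set of $y$, independent of $\beta$, the function $g_c[Y,\beta]$ is continuous at $y$.* By (1), it suffices to exclude the lines of speed $c$ charged by $\rho$ or $\operatorname{div}Y$.

(iii) *There are $K_i\to\infty$ such that, outside a countable set of $y$, $\bar g_{c_+}[A^+_{K_i},\beta_i](y)\to0$ whenever $\beta_i$ converges in $L^1$.* For fixed $\beta$, the functions $\bar g_{c_+}[A_K^+,\beta]$ are bounded in $BV_{loc}$ and tend to zero in $L^1_{loc}$. By Helly's theorem, a subsequence converges pointwise to a function of bounded variation. This limit vanishes a.e., hence outside a countable set. Now diagonalise over a countable $L^1$-dense family of $\beta$, and use $|\bar g_{c_+}[A_K^+,\beta]|\le C\|\beta\|_{L^1}$.

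Set $\beta_y^\pm(t)=\zeta(y+c_\pm t,t)\,a_h^\pm(y,t)$. This function lies in $C_c^1(0,\tau^\pm(y))$. We have
$$\lim_{\varepsilon\to0}[S_h^\pm,Y]=\int\bar g_{c_\pm}[Y,\beta_y^\pm](y)\,u_{0s}^\pm(dy).\tag{9}$$
To see this, use Fubini's theorem and replace $\zeta(x+c_\pm t,t)$ by $\zeta(y+c_\pm t,t)$ for $|x-y|\le\varepsilon$. By (i), the error is $O(\varepsilon)$. What remains is $g_{c_\pm}[Y,\beta_y^\pm]$, mollified twice with an even kernel and evaluated at $y$. Dominated convergence gives (9).

By (i), the atoms of $u_{0s}^\pm$ contribute at most $C\delta\|\zeta\|_\infty$ to (9), because $\zeta=0$ on $J_\delta$.

The nonatomic part does not charge countable sets. At a point of continuity, the two inequalities in (C) force the trace to vanish for $\beta\ge0$, and hence for all $\beta\in C_c^1(0,\tau^\pm(y))$. So by (ii), the nonatomic part contributes nothing to the third, fourth and fifth terms of (8).

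Now take $K=K_i$, and take $h=h_i\to0$ so fast that the second term of (8) tends to zero. The functions $\beta_y^+$ converge in $L^1$ as $i\to\infty$. By (iii) and dominated convergence, the nonatomic contribution to the sixth term tends to zero. This proves (6).

*Conclusion of Step 2.* Test (5) with a smooth $\zeta\ge0$ supported in $Q\setminus J_\delta$, and discard the nonpositive term. Replace $\theta'(W_\varepsilon)$ by $\theta'(W_{\varepsilon_0})$. By (7) and Step 1, this costs at most $C\delta\|\zeta\|_\infty$. Then apply (6) to $\zeta\,\theta'(W_{\varepsilon_0})$. We obtain $\mathcal E^+(Q\setminus J_\delta)\le C\delta$. Hence $\mathcal E\le0$ outside $J$.

**Step 3: on the line of an atom.** By symmetry, take $c_+=0$ and $\ell=\{x=y\}$, where $y$ is a positive atom with lifetime $\tau$. By (2), $u(t)$ has no negative atom at $y$, except at countably many times. Put $W^R=W(y+,\cdot)$ and $W^L=W(y-,\cdot)$. Then $W^R\ge W^L$ a.e., with equality for a.e. $t>\tau$.

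The function $j^+=b^+$ is locally bounded. By (1), it has essential weak* limits $b^R,b^L\in L^\infty_{loc}(0,T)$ as $x\to y\pm$. Test $\mathcal E=\operatorname{div}\mathcal A^+$ with $\beta(t)(1-|x-y|/r)^+$ and let $r\to0$. This gives
$$\mathcal E|_\ell=\big(\Theta(W^R)-\Theta(W^L)\big)'+\theta(W^R)b^R-\theta(W^L)b^L.\tag{10}$$

On $(0,\tau)$, since $j^-=W_t+b^+$, condition (C) says
$$(W^R)'+b^R\le0\le(W^L)'+b^L.$$
So $W^R$ and $W^L$ are locally $BV$ there. By the $BV$ chain rule [16], $\Theta(W^R)'+\theta(W^R)b^R$ is a nonnegative multiple of $(W^R)'+b^R$. The same holds on the left. Hence (10) is nonpositive on $(0,\tau)$.

On $(\tau,T)$, (10) equals $\theta(W^R)(b^R-b^L)$. The choice $\Theta(w)=w$, for which $\mathcal E=-m$, shows that $b^R\le b^L$ there.

Finally, $\Theta(W^R)-\Theta(W^L)$ is locally $BV$ by (10). It is nonnegative and vanishes after $\tau$. So its jump at $\tau$ is nonpositive.

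Thus $\mathcal E\le0$ on each of the countably many lines of $J$. ∎

**Proposition 5.** *The potential of an admissible solution is a viscosity solution.*

*Proof.* Let a $C^1$ function $\phi$ touch $U^*$ from above at an interior point, which we move to the origin. Put $k=\phi_x(0)$, and suppose that $\gamma:=\phi_t(0)+\varphi(k)>0$. Then $W=U-U^*(0)-kx+\varphi(k)t$ satisfies
$$W^*(0)=0,\qquad W\le\gamma t+o(|x|+|t|).$$

Fix $0<\omega<\gamma/72$. Since $\varphi$ is continuous at $k$ and $b^\pm$ are locally bounded, $|b^+|+|b^-|\le\omega+C_\omega|u_r-k|$ near the origin. By Proposition 4 there is therefore $L\ge1$ such that, whenever $0\le\theta\le1$,
$$\partial_t|Z_x|+\partial_xG\le0,\qquad |G|\le L|Z_x|+\omega,\qquad|Z_t|\le L|Z_x|+\omega.$$
Here $G$ is the second component of $\mathcal A^++\mathcal A^-$.

For small $r$ we have $W\le-\gamma r/2$ on $[-6Lr,6Lr]\times[-2r,-r]$. Choose $\Theta$ vanishing on $(-\infty,-\gamma r/2]$, with $0\le\theta\le1$ and $\Theta(0)\ge\gamma r/4$. Then $Z=0$ on that rectangle.

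Let $\chi$ be smooth and nonincreasing, equal to $1$ on $(-\infty,2]$ and to $0$ on $[3,\infty)$. Put $\psi=\chi((|x|+Lt)/(Lr))$. For $-2r<t<r$ we have $\psi_t+L|\psi_x|=0$ and $\int|\psi_x|\,dx=2$. Testing with $\psi$ gives
$$|Z_x(t)|([-Lr,Lr])\le6\omega r\qquad\text{for a.e. }t\in(-2r,r).$$
The bound on $Z_t$ then shows that the mean of $Z(t)$ over $(-Lr,Lr)$ is at most
$$\frac{3r\,(6L\omega r+2L\omega r)}{2Lr}=12\omega r.$$
So $Z\le18\omega r$ a.e. near the origin. By our choice of representative of $U$, this holds everywhere near the origin. Hence $\gamma r/4\le Z^*(0)\le18\omega r$, a contradiction.

The supersolution property follows from the symmetry $u\mapsto-u$. ∎

## 4. Uniqueness and stability

Polygonal solutions are admissible, so their potentials are viscosity solutions (as is well known [15]). The curves in the next lemma are related to the admissible boundaries of [14].

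**Lemma 6.** *Let $v$ be a polygonal solution with flux $f$, where $f(0)=0$ and $\|v(0)\|\le M$. Suppose $v(\cdot,t_1)>K>0$ on an open interval $I$. Then there is a polygonal curve $\gamma:[0,t_1]\to\mathbb R$, with $\gamma(t_1)\in I$, such that $v>K$ near its graph and*
$$\big|\gamma(t)-\gamma(t_1)-(t-t_1)f(K)/K\big|\le M/K.$$

*Proof.* The potential $V$ takes values in an interval of length $M$. Let $W=V-Kx+f(K)t$. Choose $x_1\in I$, off the fronts, so that $W(x_1,t_1)$ differs from the values of $W$ at all endpoints of fronts. The corresponding level set avoids these endpoints and meets each front at most once.

Follow this level set backwards from $(x_1,t_1)$. In a state $a>K$ it has speed $\sigma_a=(f(a)-f(K))/(a-K)$. Suppose it reaches a front of speed $\sigma$. Then $\sigma_a<\sigma$ if $a$ is the left state, and $\sigma_a>\sigma$ if $a$ is the right state. If the other state were at most $K$, Oleinik's condition would give the opposite inequality. So both states exceed $K$.

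Thus $W_x>0$ on both sides of the front, and the level curve continues backwards as a graph. It reaches $t=0$ after finitely many crossings. The estimate follows because $W$ is constant along it. ∎

Fix piecewise affine fluxes $\varphi_n$ as in (T2), with $\varphi_n(0)=0$ and $\sup_{\mathbb R}|\varphi_n-\varphi|\le1/n$. The next proof compares a solution with its translates, a familiar device in front propagation [17].

**Proposition 7.** *Let $P$ have finite total variation. Let $\overline U$ be a bounded u.s.c. subsolution with $\overline U(\cdot,0)\le P^*$. Let $\underline U$ be a bounded l.s.c. supersolution with $\underline U(\cdot,0)\ge P_*$. Then, for every $t$, $\overline U(\cdot,t)\le\underline U(\cdot,t)$ a.e.*

*Proof.* Choose a step function $P_0$, with finite jump set $X$, that is uniformly within $\delta$ of $P$. Let $M$ be its total variation. Replace each jump by an affine ramp of width $\varepsilon$, placed immediately to its left or its right, to obtain Lipschitz functions $V_0^-\le P_0\le V_0^+$. Then $V_0^+(x)=V_0^-(x+\varepsilon)$ near an upward jump, and $V_0^+(x)=V_0^-(x-\varepsilon)$ near a downward jump.

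Let $V^\pm$ be the corresponding Lipschitz solutions. By (T1),
$$\overline U-\underline U\le V^+-V^-+2\delta.$$
It therefore suffices to show that $V^+(t)-V^-(t)\to0$ in $L^1_{loc}$ as $\varepsilon\to0$.

By (T1), $V^\pm$ are uniform limits of potentials of polygonal solutions with fluxes $\varphi_n$. In particular, $\|V_x^\pm(t)\|\le M$.

*Case 1: both ends are saturated and $c_+\ne c_-$.* By the symmetries, we may assume $|\varphi(\xi)-c|\xi||\le\Lambda$ with $c>0$. For the flux $c|\xi|$, the solution with datum $V_0^+$ at time $h=\varepsilon/c$ is
$$\min_{|z|\le\varepsilon}V_0^+(\cdot+z)=V_0^-.$$
Comparison gives $\|V^+(h)-V_0^-\|_\infty\le\Lambda h$, and then $\|V^+(t+h)-V^-(t)\|_\infty\le\Lambda h$. Also $\int_{-R}^R|V_t^+|\,dx\le cM+2R\Lambda$. The convergence follows.

*Case 2: all other fluxes.* After a change of frame, $\varphi$ is bounded on each saturated half-line. Choose $d>0$ such that the points of $X$ are more than $5d$ apart. We claim that
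$$|V_x^-|\le K_0\quad\text{where }\operatorname{dist}(x,X)>d,\tag{11}$$
with $K_0$ independent of $\varepsilon<d/4$.

Suppose a polygonal approximation exceeds $K$ near $(x,t)$. The curve of Lemma 6 starts on a ramp, so
$$\operatorname{dist}(x,X)\le\varepsilon+(M+t|\varphi_n(K)|)/K.$$
If $+\infty$ is saturated, the right side is less than $d$ for large $K$. Otherwise, fix $K>4M/d$. The right side is then less than $d$ up to some time $t_0>0$, and after $t_0$ Lemma 1 gives an upper bound that is uniform for large $n$. The lower bound is symmetric. This proves (11).

Choose $\sigma\in C_c^\infty(\mathbb R)$ with $|\sigma|\le1$, equal to $1$ within distance $2d$ of the upward jumps and to $-1$ within distance $2d$ of the downward jumps. For small $\varepsilon$, the function $\tilde V(x,t)=V^-(x+\varepsilon\sigma(x),t)$ has datum $V_0^+$ and is a viscosity solution of
$$\tilde V_t+\varphi\big(\tilde V_x/(1+\varepsilon\sigma')\big)=0.$$
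Where $\sigma'\ne0$, (11) bounds the gradient. Hence $\tilde V-\eta_\varepsilon t$ and $\tilde V+\eta_\varepsilon t$ are a sub- and a supersolution of the original equation, for some $\eta_\varepsilon\to0$. Therefore $|V^+-\tilde V|\le\eta_\varepsilon T$. Finally, $\|\tilde V(t)-V^-(t)\|_{L^1}\le2\varepsilon M$. ∎

**Proposition 8.** *Let $f_n\to\varphi$ locally uniformly and $u_0^n\to u_0$ properly. Let $u^n$ be admissible solutions, under (Fin), with fluxes $f_n$ and data $u_0^n$. Then $u^n(t)$ converges weakly\* for every $t$. The limit $\mathcal S_tu_0$ depends only on $\varphi$, $u_0$ and $t$, and is weakly\* continuous in $t$.*

*Proof.* Add constants to the potentials so that $U^n(0)\to P$ in $L^1_{loc}$, where $P'=u_0$. The $U^n$ are uniformly bounded. By Proposition 5 and (T1), their half-relaxed limits $\overline U\ge\underline U$ are a sub- and a supersolution.

Fix $x_0$ and $\eta>0$. By Lemma 3, there is a bounded Lipschitz $V_0$ with $V_0(x_0)=P^*(x_0)+\eta$ and $(U^n(0))^*\le V_0$ for large $n$. By (4) and comparison, $U^n\le V_0+Ct$, with $C$ independent of $n$. Hence $\overline U(\cdot,0)\le P^*$. Similarly, $\underline U(\cdot,0)\ge P_*$.

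Proposition 7 now gives $\overline U(t)=\underline U(t)$ a.e., for each $t$. Thus $U^n(t)$ converges in $L^1_{loc}$. The semicontinuity of $\overline U$ and $\underline U$ makes the limit continuous in $t$ with values in $L^1_{loc}$. Interlacing two sequences shows that the limit does not depend on the sequence. ∎

Applied to constant sequences, Proposition 8 proves **uniqueness under (Fin)**.

## 5. Existence under (Fin)

Let $v_0^n$ be the average of $u_0$ on each interval $[i/n,(i+1)/n)\subset[-n,n)$, and zero elsewhere. Jensen's inequality and lower semicontinuity give
$$(v_0^n-k)^\pm\rightharpoonup(u_0-k)^\pm\ \text{ for all }k,\qquad\|(v_0^n-k)^\pm\|\le\|(u_0-k)^\pm\|\ \text{ for }\pm k\ge0.\tag{12}$$
Let $v^n$ be the polygonal solution with flux $\varphi_n$ and datum $v_0^n$. By Proposition 8,
$$v^n(t)\rightharpoonup u(t):=\mathcal S_tu_0.$$
We show that $u$ is admissible.

Since $\|u(t)\|\le\|u_0\|$ and $u$ is weakly* continuous, (E3) holds and $\|u(t)\|\to\|u_0\|$. Fix $s_0>0$. By Lemma 1, for $t\ge s_0$ and large $n$, both $v^n$ and $u$ are uniformly bounded on each unsaturated side. On the resulting range of values, $|\varphi(\xi)|\le C(1+|\xi|)$. This gives (E1) and the integrability requirement.

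**Step 1: the equation.** Along a subsequence, $v^n$ generates a Young measure $\nu$, and
$$(v^n-k)^\pm\rightharpoonup\langle\nu,(\xi-k)^\pm\rangle+\lambda^\pm\quad\text{in }\mathbb R\times(0,T).$$
The concentration measures $\lambda^\pm\ge0$ do not depend on $k$, and they vanish at unsaturated ends.

At a saturated end, apply (3) to $v^n$ with $s=0$. Use (12), and let $n\to\infty$ and then $K\to\infty$. This shows that $\lambda^\pm$ is dominated by $u_{0s}^\pm$ transported with speed $c_\pm$.

These two transported measures are singular with respect to $dx\,dt$. They are also mutually singular. This is clear if $c_+=c_-$. Otherwise, take a Lebesgue-null set $N$ carrying $u_{0s}^+$; by Fubini's theorem, $\int u_{0s}^-(N+(c_+-c_-)t)\,dt=0$. Consequently
$$u_r=\langle\nu,\xi\rangle,\qquad u_s^\pm=\lambda^\pm,\qquad\varphi_n(v^n)\rightharpoonup\langle\nu,\varphi\rangle+c_+u_s^+-c_-u_s^-.$$

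We identify $\langle\nu,\varphi\rangle$ by Tartar's argument. Let $w(\xi)$ be the truncation of $\xi$ to $[-K,K]$, and let $|k|\le K$. Consider the fields
$$\big(w-k,\ \varphi_n(w)-\varphi_n(k)\big),\qquad\big(|w-k|,\ \operatorname{sgn}(w-k)(\varphi_n(w)-\varphi_n(k))\big),$$
evaluated at $v^n$. Their determinant is zero. Up to constants they are linear combinations of the fields $A_l^\pm[v^n]$, whose divergences are locally bounded measures. So (T3) applies. With bars denoting $\nu$-averages, it gives, a.e. and for all such $k$,
$$(\bar w-k)\,\overline{\operatorname{sgn}(w-k)(\varphi(w)-\varphi(k))}=\big(\overline{\varphi(w)}-\varphi(k)\big)\,\overline{|w-k|}.$$
Taking $k=\bar w$ yields $\overline{\varphi(w)}=\varphi(\bar w)$. Letting $K\to\infty$ gives
$$\langle\nu,\varphi\rangle=\varphi(u_r).\tag{13}$$
Thus $u_t+F_x=0$.

We have not shown that $\nu$ is a Dirac mass. To obtain the entropy inequalities for $u$ itself, we restart the approximation at many times.

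**Step 2: restarting.** As in Lemma 2, estimate (3) shows that atoms of weak* limits of $v^n(s)^\pm$ can occur only at points $y+c_\pm s$, where $y$ is an atom of $u_0^\pm$ and the end is saturated. Therefore $v^n(s)\to u(s)$ properly for all $s>0$ outside a countable set $\mathcal T$. By Proposition 8,
$$u(t)=\mathcal S_{t-s}u(s)\qquad(s\notin\mathcal T,\ t\ge s).$$

Fix such an $s\ge s_0$. Let $w^n$ be the polygonal approximations started at time $s$ from the averages of $u(s)$. They converge to $u(t)$ for every $t\ge s$, and Step 1 applies to them.

Fix $k$ and $\omega>0$. By the maximum principle there is $L=L(k,\omega,s_0)$ such that
$$|\varphi(\xi)-\varphi(k)|\le\omega+L|\xi-k|$$
on the ranges of all these approximations. Along a subsequence,
$$A_k^\pm[w^n]\rightharpoonup A_k^\pm[u]+(D,E),$$
where $D\ge0$ and $E$ are functions. By (13), the pair $(D,E)$ is the same for both signs. At a given point, choose the sign for which $(u_r-k)^\pm=0$. Then $(D,E)$ is the Young-measure average of the corresponding entropy pair. Hence
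$$|E|\le\omega+LD.\tag{14}$$

Put $e(t)=\|\rho_k^+(t)\|$ if $k\ge0$, and $e(t)=\|\rho_k^-(t)\|$ if $k<0$. Then $0\le e\le\|u_0\|$. By (12), the corresponding mass of $w^n(t)$ is at most $e(s)$. Hence $e(t)\le e(s)$ whenever $s\notin\mathcal T$ and $t\ge s$. Moreover,
$$\int_s^t\!\!\int D\le\int_s^t\big(e(s)-e(t')\big)\,dt'\le(t-s)\big(e(s)-e(t)\big).\tag{15}$$

**Step 3: entropy and compatibility.** Fix $t_1\in(0,T)$. Let $\chi$ be one of the following:

- the constant $1$;
- the indicator of either open side of the line $\ell(t)=y+c_+t$, where $+\infty$ is saturated, $\ell(t_1)\in\operatorname{supp}u_s^+(t_1)$, and $u_0^-(\{y\})=0$.

We claim that
$$\operatorname{div}(\chi A_k^-)\le0\quad\text{in }\mathbb R\times(0,t_1).\tag{16}$$

In the second case, add to $\mathcal T$ the countably many times at which $u(t)$ has a negative atom at $\ell(t)$. Since $w^n(t_1)\rightharpoonup u(t_1)$, there are $K_n\to\infty$ and intervals shrinking to $\ell(t_1)$ on which $w^n(t_1)>K_n$. Lemma 6 gives curves $\gamma_n$. They converge to $\ell$ uniformly on $[s,t_1]$, because $\varphi_n(K_n)/K_n\to c_+$.

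Let $\chi_n$ be the indicator of the corresponding side of $\gamma_n$. For $K_n>k$, the field $A_k^-[w^n]$ vanishes near $\gamma_n$. Therefore
$$\operatorname{div}(\chi_nA_k^-[w^n])\le0.$$
In the first case, this inequality holds with $\chi_n=1$.

Test it with $0\le\psi\in C_c^1(\mathbb R\times(s_0,t_1))$, between the times $s$ and $t\le t_1$, and let $n\to\infty$. At time $t$, use lower semicontinuity. At time $s$, use (12) and the absence of a negative atom on $\ell$. In the space-time integral, use that the limit field does not charge $\ell$ and that the fields are bounded in $L^\infty_tL^1_{loc}$. With (14) and (15), we obtain
$$\int\chi\psi\rho_k^-(t)-\int\chi\psi\rho_k^-(s)\le\int_s^t\!\!\int\chi\,\nabla\psi\cdot A_k^-+C_\psi(t-s)\big[\omega+(1+L)(e(s)-e(t))\big].$$

Take $s_0\notin\mathcal T$, and sum over a partition of $[s_0,t_1]$ of mesh $h$ whose left endpoints avoid $\mathcal T$. The left side sums to zero. The total error is at most
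$$C_\psi\big[\omega T+(1+L)h\|u_0\|\big].$$
Letting $h\to0$ and then $\omega\to0$ proves (16).

With $\chi=1$, (16) and the equation give (E2). So $u$ is an entropy solution, and its lifetimes are defined.

Fix a countable dense set of times at which $a^+$ represents $u_s^+$. For $u_{0s}^+$-a.e. $y$ and every $t_1<\tau^+(y)$ in this set, we have $y+c_+t_1\in\operatorname{supp}u_s^+(t_1)$ and $u_0^-(\{y\})=0$. Test (16), on each side of $\ell$, with $\beta(t)(1-|x-\ell(t)|/r)^+$. As $r\to0$, the term containing $\beta'$ vanishes, and we get
$$g_{c_+}[A_k^-,\beta](y+)\le0\le g_{c_+}[A_k^-,\beta](y-).$$
The negative singular part is symmetric. Thus $u$ is admissible. ∎

## 6. End of the proof

Assume (Fin). Existence and uniqueness have been proved, and (d) is Proposition 8. Assertion (c) passes to the limit from polygonal solutions, because the averaging operator is linear, positive and does not increase mass. It implies that ordered data give ordered solutions. Assertion (e) follows from Lemma 1 applied to $v^n$.

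One direction of (b) is Proposition 5. Conversely, suppose the potential of an entropy solution is a viscosity solution. By (4) and Proposition 7, it coincides with the potential of the admissible solution.

Now assume (Lip), with Lipschitz constant $L$. Consider two entropy solutions whose potentials are viscosity solutions and whose data agree on $(-R,R)$. Repeat the proof of Proposition 7, using comparison in cones and taking for $P$ a primitive of $u_0|_{(-R,R)}$. It shows that the two solutions agree in $|x|+Lt<R$.

This proves uniqueness. It also shows that the solutions with the finite data $u_0|_{(-R,R)}$ are consistent in these cones. All conditions in the definition are local, so these solutions patch together to an admissible solution. Order preservation and (b) follow. The theorem is proved. ∎

**Relation to [1, 3].** The weakly* continuous representatives of the entropy solutions in those papers satisfy our definition. Indeed, (E3) follows from their entropy inequality with $k=0$. (For [1], extend $\varphi$ by a constant to $\xi<0$.)

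Conversely, for a bounded flux, (12) and the entropy inequalities for $v^n$ give
$$\int\psi\rho_k^\pm(t)\le\int\psi\rho_k^\pm(0)+C_\psi t\qquad(0\le\psi\in C_c^1(\mathbb R)).$$
So our solutions satisfy the entropy inequalities including the initial terms, as required there.

## 7. An example with Cantor data

Take the model flux of [1], $\varphi(\xi)=\xi/(1+\xi)$ for $\xi\ge0$, and extend it by $\varphi(\xi)=\xi$ for $\xi<0$. Let $u_0$ be the uniform probability measure on the symmetric two-piece Cantor set of dimension $\alpha\in(0,1)$, and let $P$ be its primitive. By (b) and the Hopf–Lax formula,
$$U(x,t)=\max_{z\ge0}\Big\{P(x-z)-\big((\sqrt t-\sqrt z)^+\big)^2\Big\}.$$
The value $z=0$ is a maximiser exactly on the closed set
$$E_t=\big\{x:\ u_0([x-z,x])\ge2\sqrt{tz}-z\ \text{ for all }0<z\le t\big\}.$$

Off $E_t$, maximisers stay locally away from $0$, so $U(\cdot,t)$ is locally Lipschitz. On $E_t$ we have $U-P=-t$, and the derivative of a continuous $BV$ function does not charge its level sets [16]. Hence
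$$u_s(t)=u_0|_{E_t}.$$

**If $\alpha>1/2$,** the bound $u_0(I)\le C|I|^\alpha$ for intervals gives $E_t=\emptyset$. The singular part disappears instantly, and $\|u(t)-u_0\|=2$ for all $t>0$. So the strong continuity required in [1] cannot be kept for general data.

**If $\alpha<1/2$,** the Cantor part persists. By the Borel–Cantelli lemma, for $u_0$-a.e. $x$ the run of left digits following the $n$-th digit has length $o(n)$. Hence $u_0([x-z,x])\ge z^{\alpha+o(1)}$ as $z\to0$. It follows that $x\in E_t$ for all sufficiently small $t$, so almost every point has a positive lifetime.

In both cases $u(t)\equiv u_0$ is a second entropy solution. Thus (C) is needed on the nonatomic singular part: imposing it only at atoms would not give uniqueness.

## References

References [1]–[6] are by M. Bertsch, F. Smarrazzo, A. Terracina and A. Tesei.

1. *A uniqueness criterion for measure-valued solutions of scalar hyperbolic conservation laws*, Rend. Lincei Mat. Appl. 30 (2019), 137–168; arXiv:1803.09999.
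2. *Radon measure-valued solutions of first order scalar conservation laws*, Adv. Nonlinear Anal. 9 (2020), 65–107.
3. *Signed Radon measure-valued solutions of flux saturated scalar conservation laws*, arXiv:1906.06230.
4. *Discontinuous viscosity solutions of first order Hamilton–Jacobi equations*, arXiv:1906.05625.
5. *Discontinuous solutions of Hamilton–Jacobi equations versus Radon measure-valued solutions of scalar conservation laws: disappearance of singularities*, J. Dynam. Differential Equations 35 (2023), 455–491.
6. *Measure-valued solutions of scalar hyperbolic conservation laws, Part 1: Existence and time evolution of singular parts*, Nonlinear Anal. 245 (2024), 113571; and its sequel, *Part 2: Uniqueness*.
7. F. Demengel, D. Serre, *Nonvanishing singular parts of measure valued solutions for scalar hyperbolic equations*, Comm. Partial Differential Equations 16 (1991), 221–254.
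8. T.-P. Liu, M. Pierre, *Source-solutions and asymptotic behavior in conservation laws*, J. Differential Equations 51 (1984), 419–441.
9. G. Barles, *Solutions de viscosité des équations de Hamilton–Jacobi*, Springer, 1994.
10. M. G. Crandall, P.-L. Lions, *Viscosity solutions of Hamilton–Jacobi equations*, Trans. Amer. Math. Soc. 277 (1983), 1–42.
11. C. M. Dafermos, *Polygonal approximations of solutions of the initial value problem for a conservation law*, J. Math. Anal. Appl. 38 (1972), 33–41.
12. H. Holden, N. H. Risebro, *Front Tracking for Hyperbolic Conservation Laws*, Springer, 2002.
13. L. Tartar, *Compensated compactness and applications to partial differential equations*, Heriot-Watt Symposium IV, Pitman, 1979, 136–212.
14. S. Bianchini, E. Marconi, *On the structure of $L^\infty$-entropy solutions to scalar conservation laws in one-space dimension*, Arch. Ration. Mech. Anal. 226 (2017), 441–493.
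15. K. H. Karlsen, N. H. Risebro, *A note on front tracking and the equivalence between viscosity solutions of Hamilton–Jacobi equations and entropy solutions of scalar conservation laws*, Nonlinear Anal. 50 (2002), 455–469.
16. L. Ambrosio, N. Fusco, D. Pallara, *Functions of Bounded Variation and Free Discontinuity Problems*, Oxford University Press, 2000.
17. G. Barles, H. M. Soner, P. E. Souganidis, *Front propagation and phase field theory*, SIAM J. Control Optim. 31 (1993), 439–469.
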